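\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Sel}{\mathbb{S}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OI}{\mathsf{OI}}
\newcommand{\NI}{\mathsf{NI}}

\title{Deferred hedging beats $4/3$ for Pandora's box problems\\ with nonobligatory inspection}
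\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study cost minimization in Pandora's box problems with nonobligatory inspection. A decision maker must buy one item, or more generally a basis of a matroid. Prices are random and can be revealed for a fee, but items may also be bought unseen. The best known approximation ratio, even for a single item, is the $4/3$ achieved by the local hedging policy of \citet{SD24}. That ratio is tight both for the class of policies they use and for their lower bound on the optimum.

We introduce \emph{deferred hedging}, a polynomial-time policy that is a $1.321$-approximation for every matroid. It postpones the decision to buy an item unseen, and in the meantime may inspect the item's substitutes. For single-item selection we go further and give a polynomial-time approximation scheme. No such scheme exists for general matroids unless $\mathsf{NP}\subseteq\mathsf{BPP}$.
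\end{abstract}

\tableofcontents

\section{Introduction}

In the Pandora's box problem of \citet{W79}, a decision maker (DM) must buy one of $N$ items with hidden random prices. Each price can be learned by paying an inspection cost, and the DM minimizes expected total spending. Under \emph{obligatory inspection}, only inspected items can be bought. A reservation price rule is then optimal, and it remains so when the DM must buy a basis of a matroid, such as a spanning tree \citep{S18}. Under \emph{nonobligatory inspection}, the DM may also buy items unseen. This makes even the single-item problem NP-hard \citep{FLL23}.

\citet{SD24} showed that \emph{local hedging} is a $\frac43$-approximation for single-item and matroid selection under nonobligatory inspection. Local hedging is a \emph{committing} policy. Before search begins, it randomly labels each item as either obligatory-inspection or non-inspection, and it then solves the resulting obligatory inspection problem. To our knowledge, no better ratio is known for cost minimization, even when a single item is bought.

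Two obstacles stand in the way of an improvement (Section~\ref{sec:obstacles}). First, no committing policy has a ratio below $\frac43$. Second, the lower bound against which local hedging is measured, a form of Whittle's integral, can itself be a factor of $\frac43$ below the optimum. A better ratio thus needs both a different kind of policy and a different comparison with the optimum.

In this paper, we supply both. Our results are as follows.
\begin{itemize}
\item For every matroid, a polynomial-time policy, \emph{deferred hedging}, is a $1.321$-approximation (Theorem~\ref{thm:main}).
\item For single-item selection and every fixed $\varepsilon>0$, a $(1+\varepsilon)$-approximation can be computed in polynomial time (Theorem~\ref{thm:ptas}).
\item For binary matroids, approximating the optimal cost within some constant greater than $1$ is NP-hard (Theorem~\ref{thm:hard}).
\end{itemize}
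So the factor $\frac43$ can be removed entirely for a single item, while for matroids it can be reduced but not removed. We do not claim that $1.321$ is optimal, and we do not improve the guarantees of \citet{SD24} for non-matroid problems such as set cover.

\subsection{Key ideas}

The items that are hard for local hedging are almost always cheap but occasionally very expensive. Inspecting such an item pays off only if a substitute is available when the news is bad. A committing policy must decide before it knows whether there is one.

Deferred hedging treats the non-inspection label as provisional. It first builds a basis in which items with this label are held at a tentative price. It then looks for two kinds of improving moves. A \emph{test} inspects a held item whose substitutes are likely to be good. A \emph{scout} inspects a substitute first, and then the held items that it could replace. A move is made only if its expected saving exceeds $\frac54$ times its expected inspection cost.

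The analysis compares the final basis directly with the basis bought by an optimal policy, using a matroid exchange bijection. Suppose we finally buy an item unseen and the optimal policy does not. If the optimal policy replaces the item by a substitute that it checked beforehand, then the absence of a profitable scout shows that the check was expensive. Otherwise, the absence of a profitable test shows that it faces a substantial expected price. This argument lowers our charge for the hard items and raises it for items that have room to spare. A correlated choice of labels balances the two effects.

For a single item, the difficulty is that the optimum may be far smaller than the prices involved. We show that the item with the lowest reservation price either can be inspected first, or can be treated as obligatory at little loss, or fixes the scale of the optimum. In the last case an additive approximation is enough.

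\subsection{Related literature}

Nonobligatory inspection goes back to \citet{GMS08} and \citet{D18}, and committing policies are studied by \citet{GMS08} and \citet{BK19}. The work closest to ours is \citet{SD24}, whose randomized labeling is our starting point. \citet{CCHS26} extend their framework to general inspection processes, again using committing policies and Whittle's integral. Our accounting of inspection costs is that of \citet{KWW16}, and our initial basis is built by the greedy policy of \citet{S18}.

More is known about reward maximization. \citet{FLL23} and \citet{BC23} give approximation schemes for one item, and \citet{BHL26} do so for $k$ items. For matroids, \citet{BLW25} obtain a ratio of $\frac12-\varepsilon$ with a non-committing policy, and \citet{CCD25} obtain $1-1/e$. These guarantees do not transfer to costs. Turning prices $X$ into rewards $M-X$ gives an error proportional to the largest price $M$, which can be arbitrarily larger than the optimal cost.

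Our single-item scheme uses two ideas from that literature. One is the two-phase structure of optimal policies \citep{GMS08,FLL23,BC23,BHL26}, which we restate for costs as Lemma~\ref{lem:structure}. The other is grouping inspections into a constant number of blocks \citep{FLX18}. Finally, \citet{BFLL20} prove hardness of approximation for a different variant, in which constraints restrict what may be inspected.

\subsection{Organization}

Section~\ref{sec:model} presents the model and Section~\ref{sec:obstacles} the two obstacles. Section~\ref{sec:dh} defines and analyzes deferred hedging. Section~\ref{sec:schemes} gives the approximation scheme and the hardness result, with two proofs deferred to Appendix~\ref{app}. Section~\ref{sec:conclusion} discusses open questions.

\section{Model}\label{sec:model}

\paragraph{Matroid selection.}
Item $n\in[N]$ has an inspection cost $c_n\ge0$ and a hidden price $X_n\ge0$ with mean $\mu_n$. Prices are independent, with explicitly given finite distributions. A matroid on $[N]$ is given by an independence oracle. The DM adaptively inspects items and selects a basis, paying all inspection costs and the prices of the selected items. Selecting an item reveals nothing, so we may assume that all selections happen at the end. Single-item selection is the case in which the bases are the singletons.

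We use the following exchange property \citep{B69}: for any two bases $T$ and $S$, there is a bijection $\phi:T\setminus S\to S\setminus T$ such that $T-e+\phi(e)$ is a basis for every $e\in T\setminus S$.

\paragraph{Surrogate prices.}
The \emph{reservation price} $g_n$ is the largest solution of $\E[(g_n-X_n)^+]=c_n$. The \emph{surrogate price} is $W_n=\max\{X_n,g_n\}$. Note that $c_n\le g_n$ and $\E[W_n]=\mu_n+c_n$.

\begin{remark}[Unseen prices]\label{rem:fresh}
Run one or more deterministic policies on the same prices, and stop each at a point determined by its own history. Conditional on these histories, the prices that appear in none of them are independent and have their original distributions. Also, whether a deterministic policy inspects $n$, and whether it selects $n$ unseen, depend only on the prices other than $X_n$. We use these facts throughout.
\end{remark}

\paragraph{The optimal policy.}
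Fix a deterministic optimal policy $\pi^*$, with expected cost $\OPT$ and selected basis $S$. Let $\II_n$ and $\Sel_n$ indicate that $\pi^*$ inspects and selects $n$, and let $\BB_n=(1-\II_n)\Sel_n$. We split its cost by item:
\begin{equation}\label{eq:opt}
\OPT=\sum_n(A_n+\mu_nb_n),\qquad\text{where}\quad A_n=\E[\II_n(c_n+\Sel_nX_n)],\quad b_n=\E[\BB_n].
\end{equation}
Because $c_n\E[\II_n]=\E[\II_n(g_n-X_n)^+]$, we have
\begin{equation}\label{eq:amort}
c_n\E[\II_n]\le A_n,\qquad \E[\II_n\Sel_nW_n]\le A_n,\qquad \E[\Sel_nW_n]\le A_n+(\mu_n+c_n)b_n.
\end{equation}

\paragraph{A normalization.}
If $g_n>\mu_n$, replace item $n$ by one with inspection cost $0$ and deterministic price $\mu_n$. This does not increase $\OPT$: we can simulate $\pi^*$ with a private sample of $X_n$ and pay $\mu_n\E[\Sel_n]\le A_n+\mu_nb_n$ for the item, by \eqref{eq:amort}. Conversely, a policy for the new instance runs on the old one at the same expected cost by never inspecting $n$. Our algorithms may therefore assume
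\begin{equation}\label{eq:normal}
c_n\le g_n\le\mu_n\qquad\text{for all }n.
\end{equation}

\section{Two obstacles at $4/3$}\label{sec:obstacles}

For single-item selection, \citet{SD24} use the lower bound $\mathsf{LB}=\E[\min_n\min\{W_n,v_n\}]$, where the \emph{backup price} $v_n$ solves $\E[(X_n-v_n)^+]=c_n$. (This is its form when $g_n<v_n$ for all $n$.) Part (a) below is a version of their tightness example. Neither part is needed for our later proofs.

\begin{proposition}[Limits of the earlier approach]\label{prop:obstacles}
For $0<\varepsilon\le\frac14$, there are two-item instances of single-item selection in which
\begin{itemize}
\item[(a)] $\OPT\le\frac34+\frac\varepsilon2$, but every committing policy costs at least $1$;
\item[(b)] $\mathsf{LB}=\frac34+\frac\varepsilon2$, but $\OPT=1$.
\end{itemize}
\end{proposition}

\begin{proof}
In both instances, $c_1=\frac12$, and $X_1$ is $1/\varepsilon$ with probability $\varepsilon$ and $0$ otherwise.

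(a) Let $c_2=0$ and let $X_2$ be uniform on $\{1,1/\varepsilon\}$. Inspect item 2. If $X_2=1$, inspect item 1 and take the cheaper item. Otherwise, select item 1 unseen. This costs $\frac34+\frac\varepsilon2$. Labeling item 1 non-inspection costs at least $1$. Labeling it obligatory-inspection costs at least $\frac12(\frac12+\varepsilon)+\frac12\cdot\frac32>1$.

(b) Let $c_2=\frac12$ and let $X_2$ be uniform on $\{0,1/\varepsilon\}$. Then $g_1=\frac1{2(1-\varepsilon)}$, $v_1=\frac1{2\varepsilon}$, $g_2=1$ and $v_2=\frac1\varepsilon-1$, which gives the stated $\mathsf{LB}$. Inspecting either item first and continuing optimally costs $1$. So does selecting item 1 unseen, and selecting item 2 unseen costs more.
\end{proof}

\section{Deferred hedging}\label{sec:dh}

This section proves our main result.

\begin{theorem}[Matroid selection]\label{thm:main}
For every matroid, deferred hedging (Definition~\ref{def:dh}) runs in polynomial time and has expected cost at most $1.321\cdot\OPT$.
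\end{theorem}

\subsection{The policy}

The policy partitions the items into \emph{ordinary} items $\cO$ and \emph{deferred} items $\cD$. Each deferred item has $c_n>0$, a \emph{discount} $a_n\in[0,\mu_n-g_n]$, and a \emph{tentative price} $\tau_n=\mu_n-a_n\ge g_n$.

\begin{definition}[Weights and the working basis]
At any time, the \emph{weight} of item $n$ is
\[
w_n=\begin{cases}
W_n&\text{if }n\in\cO,\\
\tau_n&\text{if }n\in\cD\text{ is uninspected},\\
\max\{X_n,\tau_n\}&\text{if }n\in\cD\text{ has been inspected}.
\end{cases}
\]
The \emph{visible weight} is the same, except that it is $g_n$ for an uninspected ordinary item. The \emph{working basis} $T$ is the greedy minimum basis for the current visible weights, with ties broken by index. To \emph{settle} is to repeatedly inspect the first uninspected ordinary item of $T$, updating $T$ each time, until there is none.
\end{definition}

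Visible weights never decrease, and greedy takes an item exactly when the items before it do not span it. This gives two properties.
\begin{itemize}
\item[(P1)] An item of $T$ remains in $T$ as long as its own visible weight is unchanged.
\item[(P2)] After settling, $T$ also minimizes the total weight $w(T)=\sum_{n\in T}w_n$ over all bases, because visible and actual weights differ only outside $T$.
\end{itemize}

In a settled state, let $F$ be the set of uninspected deferred items in $T$. For $e\in F$, define its \emph{substitutes} and its replacement price by
\[
K(e)=\{j\notin T: T-e+j\text{ is a basis}\},\qquad R_e=\min_{j\in K(e)}w_j,
\]
with $\min\emptyset=\infty$. By (P2), $w_j\ge\tau_e$ for all $j\in K(e)$.

Let $\theta=\frac54$. For a deferred item $e$, define $h_e$ by $\E[(X_e-h_e)^+]=\theta c_e$, and let $\widetilde X_e=\min\{X_e,h_e\}$. Thus $h_e$ is the backup price of \citet{D18} for an inflated inspection cost. For an uninspected ordinary item $j$, let
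\[
F(j)=\{e\in F:j\in K(e)\},\qquad Y_j=\max_{e\in F(j)}\widetilde X_e,
\]
with $\max\emptyset=-\infty$.

\begin{definition}[Moves]
In a settled state with history $H$, the following moves are available.
\begin{itemize}
\item \emph{Test $e\in F$}, if $\E[(X_e-R_e)^+\mid H]>\theta c_e$. Inspect $e$.
\item \emph{Scout an uninspected $j\in\cO$}, if $\E[(Y_j-W_j)^+\mid H]>\theta c_j$. Inspect $j$, and then inspect the items of $F(j)$ in decreasing order of $h_e$. Stop when $F(j)$ is exhausted, or when the next item's $h_e$ is at most the largest of $W_j$ and the prices found so far in $F(j)$.
\end{itemize}
\end{definition}

A scout runs Weitzman's rule for rewards on $F(j)$. The reward of an item is the price we avoid by exchanging it for $j$.

\begin{definition}[Deferred hedging]\label{def:dh}
Let $\gamma=0.321$, $p=0.265$, and
\[
q_n=\Bigl(1-\frac{\gamma\mu_n}{c_n}\Bigr)^+,\qquad
\psi(z)=\Bigl(\min\Bigl\{\frac z5-\frac14,\ \frac{13z}{40}-\frac12\Bigr\}\Bigr)^+,
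\]
with $q_n=0$ if $c_n=0$. Draw one uniform $u\in[0,1]$. Item $n$ is deferred if $u<q_n$ and ordinary otherwise.
\begin{itemize}
\item \emph{Passive mode} ($u\ge p$). Set all discounts to $0$. Settle, and select $T$.
\item \emph{Active mode} ($u<p$). Set $a_n=c_n\psi(\mu_n/g_n)$ for $n\in\cD$, and settle. While a move is available, make the first one in a fixed order and settle again. Then select $T$.
\end{itemize}
\end{definition}

The function $\psi$ is nondecreasing and $\frac{13}{40}$-Lipschitz, with $\psi(1)=0$. So $a_n\le g_n(\mu_n/g_n-1)$, as required. Every move inspects a new item, so there are at most $N$ moves. Each $R_e$ is a minimum, and each $Y_j$ a maximum, of independent finitely supported variables. Their distributions, and hence the available moves, can be computed exactly in polynomial time.

\subsection{The guarantee}

Each mode can be compared with the decomposition \eqref{eq:opt} item by item.

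\begin{proposition}[Cost of the two modes]\label{prop:modes}
Fix $u$, and let $\ALG$ be the resulting expected cost. In passive mode,
\begin{equation}\label{eq:passive}
\ALG\le\sum_{n\in\cO}\bigl(A_n+(\mu_n+c_n)b_n\bigr)+\sum_{n\in\cD}\Bigl(\frac{\mu_n}{g_n}A_n+\mu_nb_n\Bigr).
\end{equation}
In active mode,
\begin{equation}\label{eq:active}
\ALG\le\sum_{n\in\cO}\bigl(2A_n+(\mu_n+c_n)b_n\bigr)+\sum_{n\in\cD}\Bigl(\frac{\tau_n}{g_n}A_n+\mu_nb_n\Bigr).
\end{equation}
\end{proposition}

Passive mode is a committing policy. Using it alone, with $\gamma=\frac13$, would recover the ratio $\frac43$, with the worst case at $\mu_n=2c_n$. Active mode charges less for deferred items and more for ordinary ones. Since all labels come from the same $u$, items near the worst case are always deferred when the policy is active. They receive the discount and never pay the surcharge.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
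Average \eqref{eq:passive} and \eqref{eq:active} over $u$. The coefficient of $b_n$ is $\mu_n+(1-q_n)c_n\le(1+\gamma)\mu_n$. By \eqref{eq:opt}, it remains to show that the coefficient of $A_n$ is at most $1+\gamma$. If $q_n=0$, it is $1+p<1+\gamma$.

Otherwise, drop the index and let $z=\mu/g$ and $s=\mu/c$. Then $1\le z\le s$ and $q=1-\gamma s$. Because $\psi(z)\le z/5$,
\[
\psi(s)-\frac zs\psi(z)=\psi(s)-\psi(z)+\frac{s-z}{s}\psi(z)\le\Bigl(\frac{13}{40}+\frac15\Bigr)(s-z)\le s-z.
\]
Hence $\tau/g=z-\frac zs\psi(z)\le s-\psi(s)$ in active mode. The coefficient of $A_n$ is therefore at most $1+f$, where
\[
f=q(s-1)-\min\{q,p\}\,\psi(s)+(p-q)^+.
\]

If $q\le p$, then $s\ge(1-p)/\gamma>2$, so $\psi(s)=\frac s5-\frac14$. Maximizing a quadratic in $s$ gives
\[
f=(1-\gamma s)\Bigl(\frac45s-\frac74\Bigr)+p\le\frac{(0.8-1.75\gamma)^2}{3.2\gamma}+p<0.056+0.265=\gamma.
\]

If $q>p$, it suffices to show that $(1-\gamma s)(s-1)-p(\alpha s-\beta)\le\gamma$ for both $(\alpha,\beta)=(\frac15,\frac14)$ and $(\alpha,\beta)=(\frac{13}{40},\frac12)$. This holds for all real $s$ if $(1+\gamma-p\alpha)^2\le4\gamma(1+\gamma-p\beta)$. In the two cases,
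\[
1.268^2<1.608<1.284\cdot1.25475,\qquad 1.234875^2<1.525<1.284\cdot1.1885.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:modes}}

Fix $u$, so that our policy is deterministic, and run it and $\pi^*$ on the same prices. Unless stated otherwise, $w$, $T$, $F$, $K(e)$, $F(j)$, $R_e$ and $Y_j$ now refer to our final state. Let $w^0$ be the initial weights, and let $Z^0$ be the minimum of $w^0$ over bases. Let $\cE$ be the set of deferred items we inspect and $\cJ$ the set of items we scout. For $e\in\cD$, write $\xi_e=(X_e-\tau_e)^+$, which is the increase in $w_e$ if $e$ is inspected.

We first express our cost in terms of the final weights.

\begin{lemma}[Cost accounting]\label{lem:account}
In either mode,
\[
\ALG\le\E\Bigl[w(T)+\sum_{e\in F}a_e+\sum_{e\in\cE}(c_e+a_e-\xi_e)+\sum_{j\in\cJ}c_j\Bigr].
\]
\end{lemma}

\begin{proof}
We go through the items on which we spend anything. In each case, the event that an item is of the given kind does not depend on its own price.

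Suppose $n$ is inspected while settling. In expectation, we may replace $c_n$ by $(g_n-X_n)^+$. If $X_n\le g_n$, then $n$ stays in $T$ by (P1). So $(g_n-X_n)^++X_n\one[n\in T]=w_n\one[n\in T]$.

A scouted item $j$ costs at most $c_j+w_j\one[j\in T]$. An item $e\in F$ costs $\mu_e=w_e+a_e$ in expectation.

Finally, an item $e\in\cE$ is in the working basis when inspected, and it stays there if $X_e\le\tau_e$, both by (P1). It thus costs $c_e-(\tau_e-X_e)^++w_e\one[e\in T]$. Now use $\E[(\tau_e-X_e)^+]=\E[\xi_e]-a_e$.
\end{proof}

In passive mode, Lemma~\ref{lem:account} and (P2) give $\ALG\le\E[w(S)]$, and \eqref{eq:passive} follows from \eqref{eq:amort} and $W_n\ge g_n$. For the rest of this section, we consider active mode. We set
\[
\lambda=1-\frac1\theta=\frac15,\qquad\Lambda=\frac8{15},\qquad\text{so that}\quad(\Lambda-\lambda)+\Lambda\theta=1.
\]

\begin{lemma}[Moves pay for themselves]\label{lem:moves}
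\[
\E\Bigl[w(T)+\theta\sum_{n\in\cE\cup\cJ}c_n\Bigr]\le\E\Bigl[Z^0+\sum_{e\in\cE}\xi_e\Bigr].
\]
\end{lemma}

\begin{proof}
Track the minimum weight of a basis. It starts at $Z^0$, ends at $w(T)$, and is unaffected by settling. Consider a move, and let $J$ be the set of deferred items that it inspects. Within this proof, $R_e$ and $Y_j$ refer to the start of the move.

By making at most one exchange in the old working basis, we see that the minimum weight rises by at most $\sum_{e\in J}\xi_e-G$, where
\[
G=(X_e-R_e)^+\ \text{ for a test of }e,\qquad G=\Bigl(\max_{e\in J}X_e-W_j\Bigr)^+\ \text{ for a scout of }j.
\]
It suffices to show that, given the history before the move, $\E[G]$ is at least $\theta$ times the move's expected inspection cost. Summing over the at most $N$ moves then proves the lemma.

For a test, this is the condition for making the move. For a scout, we use the identity
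\[
G=(Y_j-W_j)^++\sum_{e\in J}(X_e-h_e)^+.
\]
To verify it, suppose first that some $e\in J$ has $X_e>h_e$. Then $e$ is the last item inspected, and $W_j$ and all earlier prices are below $h_e$. So $Y_j=h_e$, and both sides equal $X_e-W_j$. Otherwise the sum vanishes, and by the stopping rule no uninspected item can affect $(Y_j-W_j)^+$.

The first term of the identity has expectation greater than $\theta c_j$. The sum has expectation $\theta\,\E[\sum_{e\in J}c_e]$, by the definition of $h_e$.
\end{proof}

The next lemma concerns a single item and explains our choice of $\psi$.

\begin{lemma}[The discount is affordable]\label{lem:local}
Every $e\in\cD$ satisfies $a_e\le\lambda\E[\xi_e]$. Moreover, let $R\in[\tau_e,\infty]$ be independent of $X_e$, with $\E[(X_e-R)^+]\le\theta c_e$. Then
\[
\E\bigl[\min\{\Lambda(\widetilde X_e-\tau_e)^+,\ \lambda(R-\tau_e)\}\bigr]\ge a_e.
\]
\end{lemma}

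\begin{proof}
Drop the index. Both claims are trivial if $a=0$, so assume $a>0$. Let $m=\E[\xi]$ and $d=m-\theta c$. The function $t\mapsto\E[(t-X)^+]$ is convex, vanishes at $0$, and equals $c$ at $g\le\tau$. Since $c\le g$,
\[
m=a+\E[(\tau-X)^+]\ge a+\frac{c\tau}g\ge\frac{c\mu}g.
\]
Thus $0<a\le c\,\psi(m/c)$, which forces $d>0$. For $z>0$, we have
\[
\frac z5-\frac14=\lambda(z-\theta),\qquad
\frac{13z}{40}-\frac12=\frac{\Lambda(z-\theta)^2}{z}-\frac{5(z-2)^2}{24z}.
\]
Taking $z=m/c$ shows that $a\le\kappa d$, where $\kappa=\min\{\lambda,\Lambda d/m\}$. In particular, $a\le\lambda m$.

Because $d>0$, the number $\eta=h-\tau$ is positive. The variable $\widetilde\xi=(\widetilde X-\tau)^+=\min\{\xi,\eta\}$ has mean $d$. We claim that for every constant $r\in[0,\infty]$,
\begin{equation}\label{eq:local}
\E[\min\{\Lambda\widetilde\xi,\lambda r\}]\ge\kappa\,\E[\min\{\xi,r\}].
\end{equation}
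If $r\le\eta$, this holds pointwise, as $\Lambda\ge\lambda\ge\kappa$. If $r>\eta$, then $r\ge(r/\eta)\widetilde\xi$, so the left side is at least $d\min\{\Lambda,\lambda r/\eta\}$. This is at least $\kappa\min\{m,dr/\eta\}$. In turn, $\E[\min\{\xi,r\}]\le\min\{m,dr/\eta\}$ by concavity in $r$, which proves \eqref{eq:local}.

Finally, average \eqref{eq:local} over $r=R-\tau$, and use $\E[\min\{\xi,R-\tau\}]=m-\E[(X-R)^+]\ge d$.
\end{proof}

We now use the fact that no move is available at the end. Let $\Gamma=w(S)-w(T)$.

\begin{lemma}[The optimal policy pays for the remaining discounts]\label{lem:stuck}
\[
\E\Bigl[\sum_{e\in F}a_e(1-\BB_e)\Bigr]\le\E\Bigl[\lambda\Gamma+\sum_{e\in F}\II_e\Sel_e\xi_e\Bigr]+\sum_{j\in\cO}A_j.
\]
\end{lemma}

\begin{proof}
Let $H$ be our final history. It determines $T$, $F$, the sets $K(e)$, and the set $\cO'$ of ordinary items that we never inspect. It also determines all weights outside $\cO'$.

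For $e\in F$, let $H_e^*$ be the history of $\pi^*$ just before it inspects $e$, or its complete history if it never does. Note that $H_e^*$ determines $\BB_e$. Let $V_e$ be the set of items of $\cO'$ inspected in $H_e^*$, and define
\[
R'_e=\min_{j\in K(e)\setminus V_e}w_j,\qquad Q_e=\min\{\Lambda(\widetilde X_e-\tau_e)^+,\ \lambda(R'_e-\tau_e)\}.
\]
We bound $\sum_{e\in F}(1-\BB_e)Q_e$ from below and from above.

\emph{Lower bound.} Condition on $H$ and $H_e^*$. By Remark~\ref{rem:fresh}, $X_e$ and the weights of $K(e)\setminus V_e$ have the same joint distribution as they do given $H$ alone. Removing substitutes only raises the replacement price, and no test is available, so
\[
\E[(X_e-R'_e)^+\mid H,H_e^*]\le\E[(X_e-R_e)^+\mid H]\le\theta c_e.
\]
Lemma~\ref{lem:local} gives $\E[Q_e\mid H,H_e^*]\ge a_e$. Therefore
\begin{equation}\label{eq:Qlow}
\E\Bigl[\sum_{e\in F}a_e(1-\BB_e)\Bigr]\le\E\Bigl[\sum_{e\in F}(1-\BB_e)Q_e\Bigr].
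\end{equation}

\emph{Upper bound.} Let $\phi:T\setminus S\to S\setminus T$ be an exchange bijection. Then $\Gamma=\sum_{e\in T\setminus S}(w_{\phi(e)}-w_e)$, and every term is nonnegative by (P2). For $j\in\cO'$ inspected by $\pi^*$, let $Y'_j$ be the maximum of $\widetilde X_e$ over those $e\in F(j)$ that $\pi^*$ has not inspected before $j$. For other $j\in\cO'$, let $Y'_j=-\infty$. Consider $e\in F$ with $\BB_e=0$. There are three cases.
\begin{itemize}
\item If $e\in S$, then $\pi^*$ inspected $e$, and $Q_e\le\II_e\Sel_e\xi_e$ because $\Lambda\le1$.
\item If $e\notin S$ and $j=\phi(e)\notin V_e$, then $Q_e\le\lambda(w_j-w_e)$.
\item If $e\notin S$ and $j=\phi(e)\in V_e$, then $\II_j=\Sel_j=1$ and $\widetilde X_e\le Y'_j$. Since $w_j=W_j\ge\tau_e=w_e\ge0$,
\begin{align*}
Q_e&\le\Lambda(W_j-\tau_e)+\Lambda(\widetilde X_e-W_j)^+\\
&\le\lambda(w_j-w_e)+(\Lambda-\lambda)W_j+\Lambda(Y'_j-W_j)^+.
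\end{align*}
\end{itemize}
Because $\phi$ is injective, summing gives
\begin{equation}\label{eq:Qup}
\sum_{e\in F}(1-\BB_e)Q_e\le\lambda\Gamma+\sum_{e\in F}\II_e\Sel_e\xi_e+\sum_{j\in\cO'}\II_j\bigl((\Lambda-\lambda)\Sel_jW_j+\Lambda(Y'_j-W_j)^+\bigr).
\end{equation}

It remains to bound the last sum. Condition on $H$ and on a history after which $\pi^*$ inspects $j\in\cO'$. Neither $X_j$ nor any price entering $Y'_j$ appears in these histories. As no scout is available, the conditional expectation of $(Y'_j-W_j)^+$ is at most $\E[(Y_j-W_j)^+\mid H]\le\theta c_j$. By \eqref{eq:amort}, the last sum in \eqref{eq:Qup} has expectation at most
\[
\sum_{j\in\cO}\bigl((\Lambda-\lambda)\E[\II_j\Sel_jW_j]+\Lambda\theta c_j\E[\II_j]\bigr)\le\sum_{j\in\cO}A_j.
\]
Together with \eqref{eq:Qlow}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of \eqref{eq:active}]
Multiply Lemma~\ref{lem:moves} by $1-\lambda=1/\theta$ and substitute it into Lemma~\ref{lem:account}. This gives
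\[
\ALG\le\E\Bigl[(1-\lambda)Z^0+\lambda w(T)+\sum_{e\in F}a_e+\sum_{e\in\cE}(a_e-\lambda\xi_e)\Bigr].
\]
We have $Z^0\le w^0(S)$ and $w(T)=w^0(S)+\sum_{e\in\cE}\Sel_e\xi_e-\Gamma$. Hence
\[
\ALG\le\E\Bigl[w^0(S)-\lambda\Gamma+\sum_{e\in F}a_e+\sum_{e\in\cE}\bigl(a_e-\lambda(1-\Sel_e)\xi_e\bigr)\Bigr].
\]
For $e\in\cE$, write
\[
a_e-\lambda(1-\Sel_e)\xi_e=a_e\BB_e+\lambda\II_e\Sel_e\xi_e+(1-\BB_e)(a_e-\lambda\xi_e).
\]
The last term has a nonpositive contribution in expectation, because $\one[e\in\cE](1-\BB_e)$ is independent of $X_e$ and $a_e\le\lambda\E[\xi_e]$. For $e\in F$, write $a_e=a_e\BB_e+a_e(1-\BB_e)$ and apply Lemma~\ref{lem:stuck}. As $\cE$ and $F$ are disjoint subsets of $\cD$, we obtain
\[
\ALG\le\sum_{n\in\cO}\bigl(\E[\Sel_nW_n]+A_n\bigr)+\sum_{n\in\cD}\E\bigl[\tau_n\Sel_n+a_n\BB_n+\II_n\Sel_n\xi_n\bigr].
\]
The expression inside the last expectation equals $\mu_n\BB_n+\II_n\Sel_n\max\{X_n,\tau_n\}$. Since $\max\{X_n,\tau_n\}\le(\tau_n/g_n)W_n$, the bound \eqref{eq:active} follows from \eqref{eq:amort}.
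\end{proof}

\section{Approximation schemes}\label{sec:schemes}

We now ask how close to $1$ the ratio can be. The answer differs between single-item selection and general matroids.

\subsection{A scheme for single-item selection}

\begin{theorem}[Single-item selection]\label{thm:ptas}
For every fixed $\varepsilon>0$, one can compute in polynomial time a policy for single-item selection with expected cost at most $(1+\varepsilon)\OPT$.
\end{theorem}

Suppose the uninspected items are $\cU$ and the DM holds an outside option of known price $y\in[0,\infty]$. Let $\NI(\cU,y)$ be the optimal cost, and let $\NI(\cU)=\NI(\cU,\infty)$. Under obligatory inspection, Weitzman's rule is optimal \citep{W79,KWW16}, and its cost is
\[
\OI(\cU,y)=\E\Bigl[\min\Bigl\{y,\min_{k\in\cU}W_k\Bigr\}\Bigr].
\]

A \emph{path policy ending at $n$} is given by distinct items $k_1,\dots,k_m\in\cU-n$ and thresholds $x_1,\dots,x_m$, where $m\ge0$. It inspects $k_1,k_2,\dots$ in order. The first time that $X_{k_i}\le x_i$, it switches to Weitzman's rule on the uninspected items, with outside option $X_{k_i}$. If it never switches, it selects $n$ unseen.

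The next lemma is the cost version of a known result \citep{GMS08,FLL23,BC23}. We include a proof for completeness.

\begin{lemma}[Two-phase structure]\label{lem:structure}
We have $\NI(\cU,y)=\min\{\OI(\cU,y),\NI(\cU)\}$. If $\cU\ne\emptyset$, some path policy has cost $\NI(\cU)$.
\end{lemma}

\begin{proof}
The left side is clearly at most the right. For the converse, we induct on $|\cU|$. The claim is immediate if an optimal first action is to take $y$ or to select an item unseen. If it is to inspect $k$, then by induction,
\[
\NI(\cU,y)=c_k+\E\bigl[\min\{\OI(\cU-k,\min\{y,X_k\}),\ \NI(\cU-k)\}\bigr].
\]
If $\OI(\cU-k,y)\le\NI(\cU-k)$, the first term always attains the minimum, so the cost is at least $\OI(\cU,y)$. Otherwise, replacing $y$ by $\infty$ leaves the expression unchanged, so the cost is at least $\NI(\cU)$.

Unrolling this recursion with $y=\infty$ gives a path policy, since $\OI$ is nondecreasing in the outside option and a lone item is best selected unseen.
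\end{proof}

\begin{lemma}[Additive approximation]\label{lem:additive}
Fix $\varepsilon'>0$. Given $\cU$ and $n\in\cU$, one can compute in polynomial time a path policy ending at $n$ whose cost is within $\varepsilon'\mu_n$ of the best such policy.
\end{lemma}

\begin{proof}[Proof sketch]
Cut the path into a constant number of blocks, within which the relevant probabilities barely change. Guess these probabilities, and assign items to blocks by dynamic programming. Appendix~\ref{app} gives the full proof.
\end{proof}

The error $\varepsilon'\mu_n$ may be much larger than $\OPT$. The following argument shows that we need Lemma~\ref{lem:additive} only when it is not.

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Order the items so that $g_1\le\dots\le g_N$. For $n=N,\dots,1$, we build a policy $\pi_n$ for $\cU=\{n,\dots,N\}$ that costs at most $(1+\varepsilon)\NI(\cU)$. The policy $\pi_N$ selects item $N$ unseen. For $n<N$, we let $\pi_n$ be the cheapest of three candidates.
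\begin{itemize}
\item[(i)] Inspect $n$. Then follow whichever has lower expected cost: $\pi_{n+1}$, or Weitzman's rule on $\cU-n$ with outside option $X_n$.
\item[(ii)] Follow Weitzman's rule on $\cU$.
\item[(iii)] Follow the policy of Lemma~\ref{lem:additive} ending at $n$, with $\varepsilon'=\varepsilon^2$.
\end{itemize}
All three costs can be computed exactly in polynomial time. For the analysis, take $\pi^*$ to be an optimal path policy for $\cU$.

\emph{Case 1: $\pi^*$ does not end at $n$.} Then $\pi^*$ never selects $n$ unseen. Define its \emph{modified cost} by charging $\Sel_nW_n$ in place of its spending on $n$. By \eqref{eq:amort}, this does not increase its expected cost. Given $X_n$, the expected spending on each $k\ne n$ is at least $g_k\Prob[\Sel_k=1\mid X_n]$, by \eqref{eq:amort} and \eqref{eq:normal}. So the expected modified cost given $X_n$ is at least $g_n$.

Consider the policy that inspects $n$, selects it if $X_n\le g_n$, and otherwise follows $\pi^*$ with $X_n$ known. Replace its inspection cost $c_n$ by $(g_n-X_n)^+$, which has the same mean. It then pays $g_n$ when $X_n\le g_n$, and the modified cost of $\pi^*$ when $X_n>g_n$. Hence inspecting $n$ first is optimal, and Lemma~\ref{lem:structure} gives
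\[
\NI(\cU)=c_n+\E\bigl[\min\{\OI(\cU-n,X_n),\ \NI(\cU-n)\}\bigr].
\]
By induction, candidate (i) costs at most $(1+\varepsilon)\NI(\cU)$.

\emph{Case 2: $\pi^*$ ends at $n$ and $c_n\le\varepsilon\mu_n$.} Only $n$ can be selected unseen. By \eqref{eq:opt} and \eqref{eq:amort}, candidate (ii) costs at most
\[
\sum_{k\in\cU}\E[\Sel_kW_k]\le\NI(\cU)+c_nb_n\le(1+\varepsilon)\NI(\cU).
\]

\emph{Case 3: $\pi^*$ ends at $n$ and $c_n>\varepsilon\mu_n$.} By \eqref{eq:amort} and \eqref{eq:normal}, $\NI(\cU)\ge g_n\ge c_n>\varepsilon\mu_n$. So candidate (iii) costs at most $\NI(\cU)+\varepsilon^2\mu_n\le(1+\varepsilon)\NI(\cU)$.
\end{proof}

\subsection{No scheme for matroids}

\begin{theorem}[Hardness of approximation]\label{thm:hard}
There is a constant $\varepsilon_0>0$ such that approximating $\OPT$ within a factor of $1+\varepsilon_0$ is NP-hard, even for binary matroids and two-point price distributions. Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, no polynomial-time policy is a $(1+\varepsilon_0/2)$-approximation.
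\end{theorem}

\begin{proof}[Proof sketch]
We reduce from vertex cover. Edges are risky items, and the substitutes of an edge are its endpoints. An edge is worth inspecting only after one of its endpoints has been checked, so a good policy must find a small cover. Appendix~\ref{app} gives the full proof.
\end{proof}

\section{Conclusion and Discussion}\label{sec:conclusion}

The ratio $\frac43$ is a limit of committing policies and of Whittle's integral, but not of efficient search. Deferring commitments beats it for every matroid, and for a single item the ratio can be brought arbitrarily close to $1$.

\paragraph{The best ratio for matroids.}
The best polynomial-time ratio lies between $1+\varepsilon_0/2$ and $1.321$, assuming $\mathsf{NP}\not\subseteq\mathsf{BPP}$. We expect that the upper bound can be lowered. Our policy makes moves in an arbitrary order, and it values a scout as though the scouted item were the only substitute. It is also open whether graphic matroids admit an approximation scheme.

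\paragraph{Other combinatorial models.}
Local hedging turns suitable $\beta$-approximations for obligatory inspection into $\frac43\beta$-approximations, whatever the constraints. Our proof relies on matroid structure in (P1), (P2) and Lemma~\ref{lem:stuck}. We do not know whether the factor $\frac43$ can be reduced in that generality.

\appendix
\section{Deferred proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:additive}]
If $\mu_n=0$, select $n$ unseen. Otherwise, rescale so that $\mu_n=1$. Let $\delta$ be small, with $1/\delta$ an integer. We achieve error $O(\delta)$, with an absolute implied constant.

\emph{Step 1: a formula for the cost.}
Let $\chi(x)=\E[\min\{W_n,x\}]$. This function is nondecreasing, and $0\le\chi\le\mu_n+c_n\le2$. For a path policy, let $\cU_i=\cU\setminus\{k_1,\dots,k_i\}$ and
\[
r_i=\prod_{i'<i}\Prob[X_{k_{i'}}>x_{i'}],\qquad
\sigma_{i\ell}=\prod_{k\in\cU_i-n}\Prob[\chi(W_k)>\ell].
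\]
Thus $r_i$ is the probability of reaching step $i$. Taking the expectation over $W_n$ first, we see that switching at step $i$ with outside option $x$ costs
\[
\OI(\cU_i,x)=\E\Bigl[\min\Bigl\{\chi(x),\min_{k\in\cU_i-n}\chi(W_k)\Bigr\}\Bigr]=\int_0^2\one[\chi(x)>\ell]\,\sigma_{i\ell}\,d\ell.
\]
The integrand is nonincreasing and lies in $[0,1]$. Its left Riemann sum on $L=\{0,\delta,\dots,2-\delta\}$ therefore exceeds the integral by between $0$ and $\delta$. The policy switches at most once, so its cost lies in $[\Phi-\delta,\Phi]$, where
\[
\Phi=\sum_{i=1}^mr_i\Bigl(c_{k_i}+\delta\sum_{\ell\in L}\sigma_{i\ell}\,\Prob[X_{k_i}\le x_i,\ \chi(X_{k_i})>\ell]\Bigr)+r_{m+1}.
\]

\emph{Step 2: blocks.}
Take the best path policy ending at $n$. Its cost $C$ is at most $1$, since $m=0$ is allowed. If some $r_i\le\delta$, cut the path at the first such $i$ and select $n$ unseen there. This adds at most $\delta$ to the cost and ensures that $r_i>\delta$ for all $i\le m$.

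Round each $r_i$ and $\sigma_{i\ell}$ up to a positive multiple of $\delta^2$. Since $\sum_ir_i\Prob[X_{k_i}\le x_i]\le1$, using the rounded values in $\Phi$ gives at most $(1+\delta)(\Phi+2\delta^2)+\delta^2\le C+O(\delta)$. Each of these $1+2/\delta$ sequences is monotone in $i$. So the path splits into $B=O(\delta^{-3})$ consecutive blocks, on each of which the rounded values are constant.

Write $\hat r_t$ and $\hat\sigma_{t\ell}$ for the rounded values on block $t$, and $\hat r_{B+1}$ for the rounded value of $r_{m+1}$. The number of possibilities for $B$ and these values depends only on $\delta$, so we can try them all.

\emph{Step 3: assigning items to blocks.}
Given a guess, consider the following problem. Each $k\in\cU-n$ is either left unassigned or given a block and a threshold $x_k$. The threshold is $-1$ or a point in the support of $X_k$. We minimize
\[
\sum_{t=1}^B\hat r_t\sum_{k\text{ in block }t}\Bigl(c_k+\delta\sum_{\ell\in L}\hat\sigma_{t\ell}\,\Prob[X_k\le x_k,\ \chi(X_k)>\ell]\Bigr)+\hat r_{B+1}
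\]
subject to
\begin{align*}
\prod_{k\text{ in a block before }t}\Prob[X_k>x_k]&\le\hat r_t&&(t\le B+1),\\
\prod_{k\text{ unassigned or in a block after }t}\Prob[\chi(W_k)>\ell]&\le\hat\sigma_{t\ell}&&(t\le B,\ \ell\in L).
\end{align*}
For the correct guess, the policy of Step 2 is feasible and has objective at most $C+O(\delta)$.

Relax the constraints by rounding every nonzero factor down to an integer power of $1+\delta/N$. All right-hand sides are at least $\delta^2$, so partial products below $\delta^2$ need not be distinguished. Each partial product then takes $O(N\delta^{-1}\log\delta^{-1})$ values. There are $O(\delta^{-4})$ constraints, and the objective is additive over items. A dynamic program that processes the items one at a time, storing the vector of partial products, thus solves the relaxed problem in polynomial time.

A solution of the relaxed problem violates each original constraint by a factor of at most $e^\delta$. List its items block by block, in any order within blocks. The resulting path policy has $r_i\le e^\delta\hat r_t$ and $\sigma_{i\ell}\le e^\delta\hat\sigma_{t\ell}$ for each $i$ in block $t$, and $r_{m+1}\le e^\delta\hat r_{B+1}$. Its cost is therefore at most $e^{2\delta}$ times the objective. The best solution over all guesses costs at most $C+O(\delta)$.
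\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $(V,E)$ be a cubic graph with $m$ edges and minimum vertex cover size $k^*\ge m/3$. Vertex cover is APX-hard on cubic graphs \citep{AK00}. So there is a constant $\kappa\in(0,1)$ such that estimating $k^*$ within an additive $\kappa m$ is NP-hard. Fix a positive rational $\delta<\kappa/5$, and let $M=m^2$.

The items are $E\cup V$. Represent each edge by its unit vector in $\mathbb F_2^E$, and each vertex by the sum of its three edges. Then $E$ is a basis, and the substitutes of an edge are its two endpoints.
\begin{itemize}
\item An edge has inspection cost $1-\delta^2$. Its price is $M$ with probability $1/M$ and $0$ otherwise.
\item A vertex has inspection cost $\delta^2/2$. Its price is $M$ with probability $\delta$ and $1$ otherwise.
\end{itemize}
We claim that
\begin{equation}\label{eq:hard}
0\le\OPT-(1-\delta^2)m-\frac{\delta^2}2k^*\le\delta^3m+2.
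\end{equation}

\emph{Lower bound.}
Let $R_e\ge1$ be the smaller price of the endpoints of $e$. By the exchange property, $\pi^*$ pays at least
\[
\frac{\delta^2}2|Q|+\sum_{e\in E}\bigl(\II_ec_e+\Sel_eX_e+(1-\Sel_e)R_e\bigr),
\]
where $Q$ is the set of vertices it inspects. Fix $e$, and condition on the history just before $\pi^*$ inspects $e$, or on its complete history if it never does.

If $e$ is never inspected, its term has conditional mean at least $1$. If $e$ is inspected, its term is at least $1-\delta^2+\min\{X_e,R_e\}$. When neither endpoint has been inspected yet, $X_e=R_e=M$ with probability $\delta^2/M$, so the conditional mean is again at least $1$. Let $U$ be the number of edges with no endpoint in $Q$. We conclude that
\[
\OPT\ge(1-\delta^2)m+\delta^2\,\E\bigl[U+|Q|/2\bigr].
\]
Since $U+|Q|\ge k^*$, the lower bound in \eqref{eq:hard} follows.

\emph{Upper bound.}
Inspect a minimum vertex cover, and call an edge \emph{safe} if it has an inspected endpoint of price $1$. Inspect the safe edges one at a time, stopping if one has price $M$. Select $E$, except that an edge found to have price $M$ is replaced by its cheap endpoint.

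An uninspected edge costs $1$ in expectation, and an inspected edge costs $1-\delta^2+1/M$, including its replacement. Each edge is inspected with probability at least $(1-\delta)(1-m/M)\ge1-\delta-1/m$. Summing over the edges and adding $\delta^2k^*/2$ gives the upper bound in \eqref{eq:hard}.

\emph{Conclusion.}
Selecting $E$ unseen shows that $\OPT\le m$. By \eqref{eq:hard}, approximating $\OPT$ within a factor of $1+\delta^3$ determines $k^*$ within an additive $4\delta m+4/\delta^2$. This is less than $\kappa m$ for large $m$, so the first claim holds with $\varepsilon_0=\delta^3$.

For the second claim, note that realized costs are polynomial in $m$ and that $\OPT\ge m/2$. Polynomially many simulations of a polynomial-time $(1+\varepsilon_0/2)$-approximate policy would therefore estimate $\OPT$ within a factor of $1+\varepsilon_0$, with high probability.
\end{proof}

\end{document}
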